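# Adaptive matching brings the search for a weak classical signal to its loss-limited maximum rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once squeezing is used, the speed of a cavity search for axion dark matter is limited by transmission loss between the cavity and its receiver. We determine the largest scan rate that this loss allows at a given exclusion confidence, optimizing over all probe states, measurements, stepwise-tuned passive matching networks, and adaptive scan strategies. The optimum is reached by a reconfigurable comb that withdraws sensitivity from each frequency as soon as a sequential test rules it out. At nonzero temperature, every receiver attached to a conventionally coupled cavity, including the entanglement-assisted photon counter, falls short by a factor that grows logarithmically with the ratio of cavity to signal linewidth. For the squeezing and loss measured by Malnou *et al.* and a flat signal line, an ideal comb raises the predicted scan rate enhancement at 90% confidence from 2.1 to 17, using homodyne detection alone.

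## I. INTRODUCTION

An axion haloscope [1] looks for a narrow excess of microwave power at an unknown frequency, and its reach is set by the rate at which it can rule frequencies out. Malnou *et al.* [2] showed that a squeezed state receiver (SSR) increases this rate. Their theory gives an enhancement proportional to the squeezer gain $G_s$ without loss, and a plateau near 2.2 at their transmission efficiency $\eta=0.69$. They measured $2.12\pm0.08$, and the method has since been used in a dark matter search [3].

Later work has improved the receiver. Photon counting avoids vacuum noise [4,5]. Shi and Zhuang [6] identified the scan rate with the frequency-integrated Fisher information, bounded it over all probes, and approached the bound with two-mode squeezed vacuum and counting. That probe has since been proved optimal at finite energy [7]. For a quantum-limited amplifier, passive matching networks add only a factor of about 4/3 [8]. Other schemes place gain, nonlinearity, or quantum control at the cavity itself [9–11]. Here we keep the arrangement of Ref. [2], in which everything on the cavity side of the lossy lines is passive.

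Does the receiver with the most Fisher information then give the fastest search? A haloscope examines many signal linewidths at once, and a noise fluctuation in any one of them forces a rescan of the whole window. Experiments therefore integrate far longer than a typical frequency requires. HAYSTAC, for example, targeted a signal-to-noise ratio (SNR) of 5.1 to set a 90% limit [12]. Improved statistical treatments of rescans [13] leave the window as it is. Adaptive sampling is known to remove such overheads when cells can be sampled individually [14,15], but it is not evident how far a cavity permits this, or whether a quantum receiver could do better.

In this article, we find the maximum scan rate of a passive haloscope behind lossy lines, at any temperature, and construct a receiver that attains it. We then prove that a cavity coupled through few resonators pays a logarithmic penalty that no probe, measurement, or rescan strategy removes. The optimum therefore exceeds the rates of Refs. [2,6] by an unbounded factor. Our derivation builds on sequential testing [14], the reduction of a thermal channel to its environment state [16], and the Bode–Fano theorem [17], which was brought to haloscopes in Ref. [8]. A comb of resonances made by active feedback was proposed, for a different purpose, in Ref. [18]. All of our results are theoretical.

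## II. THEORY OF THE LOSS-LIMITED SCAN RATE

We use the cavity model of Ref. [2]. A mode with internal loss rate $\kappa_l$ couples at rate $\kappa_a\ll\kappa_l$ to a Gaussian signal of occupancy $n_A$ and width $\Delta_a$. The signal is equivalent to raising the occupancy of the loss port from $n_T$ to $n_T+\delta$ over that width, where $\delta=n_A\kappa_a/\kappa_l$. The lines to and from the cavity each transmit a power fraction $\lambda=\sqrt\eta$, and their loss modes have occupancy $n_T$.

Between the cavity and the lines we allow any lossless passive linear network. Let $a(f)$ be the fraction of the incident power at frequency $f=\omega/2\pi$ that the cavity absorbs. Causality requires (see Appendix A)

$$
\int c(a(f))\,df\le\kappa_l,\qquad c(a)=\ln\frac1{1-a}.\tag{1}
$$

This limits the total sensitivity but says nothing about where it is placed. Direct coupling at rate $\kappa_m$, which we call single-pole coupling, spends all of it on one Lorentzian window.

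A search proceeds in steps, with the network fixed during each. As in Refs. [2,6], we take the steps to be long compared with transients. A step of duration $\tau$ then supplies $\tau$ independent modes per hertz, and we identify sums over modes with $\tau\int df$. The noise baseline is taken as known, and retuning time is neglected. All our statements refer to this model. The receiver beyond the lines is unrestricted: it may use any energy, entanglement, and quantum memory, and it may choose each network and the stopping time from earlier outcomes.

We require a search of a band $B$ to raise a false alarm with total probability at most $p$. It may miss a signal with probability at most $\beta$, for every signal whose excess occupancy is at least $\delta$ over some interval of width $\Delta_a$ in the band. If $\bar T$ is the mean duration without a signal, the scan rate $R$ is $B/\bar T$ in the limit $B\to\infty$ followed by $p\to0$.

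Two readouts will be needed. In both, the signal appears as an excess

$$
x(a)=\frac{\lambda\delta\,a}{S+(1-S)a}.\tag{2}
$$

The first is the homodyne readout of the SSR, for which $S=1-\eta+\eta/G_s$ is the delivered squeezing. Each normalized spectral power is exponentially distributed with mean $1+y$, where $y=x/(2n_T+1)$. The second uses two-mode squeezing and frequency-resolved photon counting. At large squeezing it has $S=1-\eta$, and each count is geometrically distributed with mean $n_T+x$. The relative entropies of the signal-free outcome with respect to the outcome with signal are

$$
\begin{aligned}
D_H(x)&=\ln(1+y)-\frac{y}{1+y},\\
D_C(x)&=(n_T+1)\ln\Big(1+\frac{x}{n_T+1}\Big)-n_T\ln\Big(1+\frac{x}{n_T}\Big).
\end{aligned}\tag{3}
$$

For weak signals, $D_H\approx x^2/[2(2n_T+1)^2]$ and $D_C\approx x^2/[2n_T(n_T+1)]$. The conventional scan rate [2,6] at a target SNR $\bar\alpha$ is then

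$$
R_0=\frac{2\Delta_a}{\bar\alpha^2}\int D(x(a(f)))\,df.\tag{4}
$$

Our first result replaces Eq. (4) by an optimum. For each readout, define the largest information per unit of the budget in Eq. (1),

$$
\Gamma=\sup_{0<a<1}\frac{D(x(a))}{c(a)}.\tag{5}
$$

*For $\eta<1$ and any $n_T\ge0$, the best scan rate over all receivers and strategies satisfies*

$$
\frac{\kappa_l\Delta_a\Gamma_C}{\ln(1/\beta)+m\delta}\;\le\;R_{\max}\;\le\;\frac{\kappa_l\Delta_a\Gamma_C}{\ln(1/\beta)}.\tag{6}
$$

*Homodyne readout achieves the lower bound with $\Gamma_H$ in place of $\Gamma_C$.* The two bounds are proved in Appendices B and C. The integer $m$ is the number of modes recorded from each probed interval between retunings. It is set by the network's settling time and does not grow as the signal weakens, so the bounds coincide as $\delta\to0$. The representative values in Ref. [2] give $\delta\approx5.5\times10^{-4}$, for which the gap is 2.4% at $m=100$ and $\beta=0.1$.

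The optimal network is a comb of narrow teeth, spaced so that every possible signal covers one of them. Each tooth accumulates a likelihood ratio. When this ratio falls to $\beta$, the tooth is closed and its share of Eq. (1) is moved to a fresh frequency. An upward fluctuation now delays only one tooth. Such fluctuations are rare enough that the rate is independent of $p$, so a high discovery significance costs no additional time.

Equation (6) also shows that the loss plateau of Ref. [2] survives every change of receiver. For $\delta\ll n_T$ and $1-\eta\ll1$, the optimal absorption is $a\approx1-\eta$, and

$$
R_{\max}\approx\frac{\kappa_l\Delta_a\,\delta^2}{8(1-\eta)\,n_T(n_T+1)\ln(1/\beta)}.\tag{7}
$$

At $n_T=0$ the supremum is approached as $a\to0$, and $\Gamma_C=\lambda\delta/(1-\eta)$.

## III. PENALTY FOR A CONTIGUOUS SENSITIVITY WINDOW

One might hope to obtain the same gain from a single-pole cavity and a better rescan strategy. In this section, we show that this is impossible.

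Restrict the network to $\ell$ resonators, counting the cavity. Let $\tilde D(x)$ be the relative entropy of Eq. (3) with the two distributions exchanged; it agrees with $D(x)$ for weak signals. Define

$$
I_\ell=\sup\int\tilde D(x(a(f)))\,df,\qquad W=\frac{I_\ell}{\ell\,\Delta_a\tilde D(2\delta)},\tag{8}
$$

where the supremum is over these networks. Up to a constant, $W$ is the number of signal linewidths examined per resonator.

*For fixed $n_T>0$, $\delta$, and $\beta$, every search with at most $\ell$ resonators obeys*

$$
R\le[1+o(1)]\,\frac{\Delta_aI_\ell}{(1-\beta)\ln W}\qquad(W\to\infty).\tag{9}
$$

Evaluated for the counting readout, Eq. (9) holds for all quantum receivers, and it is attained when $\ell=1$ and $\kappa_l\gg\Delta_a$. Evaluated for the homodyne readout, it holds for the SSR under any tuning and rescan strategy. The proof is in Appendix D.

The origin of the penalty is that neighboring frequencies share their exposure. Until the squared SNR reaches about $2\ln W$, a window containing a signal looks like a window of pure noise, so the data cannot indicate where to linger.

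Three consequences follow.

- **The advantage is unbounded.** At fixed $\eta<1$, $I_\ell$ lies between $I_1\propto\kappa_l$ and $\kappa_l\sup_a\tilde D/c$. By Eqs. (6) and (9), the comb outruns every single-pole receiver by a factor that grows as $\ln(\kappa_l/\Delta_a)$.
- **Many resonators are necessary.** Retaining a fixed fraction of $R_{\max}$ requires of order $\kappa_l/\Delta_a$ resonators. Processing beyond the lossy lines cannot substitute for them.
- **The speed-up of a single-pole SSR is sublinear.** Without loss, $I_1\propto G_s\kappa_l$ at large gain. Once rescans are counted, the scan rate therefore grows no faster than $G_s/\ln G_s$. The comb restores linear growth, because $\Gamma_H\propto G_s$.

At exactly zero temperature a single count is decisive, and Eq. (9) does not apply to photon counters. Equation (6) remains valid there.

## IV. ENHANCEMENT AT THE MEASURED SQUEEZING AND LOSS

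We now evaluate the gain for the parameters of Ref. [2], $\eta=0.69$ and $G_s=20$, which give $S=0.3445$. For single-pole coupling with $b=\kappa_m/\kappa_l$, the profile $x(a(f))$ is Lorentzian, and

$$
\frac1{\kappa_l}\int\Big(\frac{x}{\lambda\delta}\Big)^2df=\frac{2b^2}{S^2\,[\,b^2+2(2/S-1)b+1\,]^{3/2}}.\tag{10}
$$

The corresponding quantity for the comb is $a^2/\{[S+(1-S)a]^2c(a)\}$.

We compare searches at 90% confidence. For conventional scans we use Eq. (4) with $\bar\alpha=5.1$ [12] and charge nothing for rescans. For the comb, Eq. (6) replaces $\bar\alpha^2=26.0$ by $2\ln(1/\beta)=4.61$. Table I gives the results.

**Table I.** Weak-signal scan rate enhancement $E$ over the unsqueezed configuration of Ref. [2]. The counting rows assume large squeezing and $\delta\ll n_T$, and $F=(2n_T+1)^2/[n_T(n_T+1)]$.

| Readout | Coupling | Eq. (10) or comb value | $E$ |
|---|---|---|---|
| Unsqueezed homodyne | $b=1.5$ | 0.288 | 1 |
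| SSR, as in Ref. [2] | $b=10$ | 0.609 | 2.11 |
| SSR | comb, $a=1/3$ | 0.865 | **17** |
| Entangled counting, as in Ref. [6] | $b=5.8$ (optimal) | 0.723 | $2.5F$ |
| Entangled counting | comb, $a=0.3$ | 0.944 | $\mathbf{18.5}F$ |

The second row reproduces the theoretical value in Ref. [2]. With the same squeezing, loss, and type of detector, the comb is 8.0 times faster. Of this, a factor of 5.6 comes from sequential allocation and 1.4 from matching. With entangled counting the gain is 7.4, and Eq. (6) excludes any further improvement. These ratios refer to the conventional protocol. Because Eq. (9) is asymptotic, it does not determine how much of the gain an optimized single-pole strategy could recover at this particular linewidth.

A rounded line costs the comb at most a constant factor, since the comb detects any signal lying above an inscribed rectangle. The Maxwellian shape $\sqrt u\,e^{-u}$ exceeds $1/3$ on $0.15\le u\le1.15$, while its square integrates to $1/4$. That rectangle keeps $4/9$ of the matched-filter information, so the factor of 8.0 becomes at least 3.5.

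The hardware is demanding. For $\kappa_l=2\pi\times100$ kHz the open teeth have a total width $\kappa_l/c(1/3)\approx1.5$ MHz, or about 170 linewidths of 9 kHz. Coming close to Eq. (6) would take thousands of low-loss reconfigurable resonators, and squeezing across the band over which the teeth are spread.

## V. CONCLUSION

For a passive, stepwise-tuned haloscope behind lossy lines, the maximum scan rate for a weak signal is $\kappa_l\Delta_a\Gamma_C/\ln(1/\beta)$. Reaching it requires control over where the cavity's sensitivity is placed, in addition to a good probe and measurement. Conventional coupling is near-optimal for integrated Fisher information, yet it loses an unbounded factor in search time, and the loss grows as squeezing widens the window. We have not determined the exact constant for rounded lines, nor the limit for networks reconfigured within a signal coherence time.

## Appendix A: Theory of the matched haloscope

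In this appendix we recall which absorption profiles can be realized, and then derive the statistics of the two readouts.

### 1. Realizable absorption profiles

This is the Bode–Fano argument [17] in the rotating frame. With $z=-i\omega$, a finite passive network loads the cavity with a rational admittance $Y(z)$ that is bounded at infinity and has $\mathrm{Re}\,Y\ge0$ for $\mathrm{Re}\,z>0$. Direct coupling is $Y=\kappa_m/2$. The reflection seen from the loss port is

$$
r(z)=\frac{z-\kappa_l/2+Y}{z+\kappa_l/2+Y}=1-\frac{\kappa_l}{z}+O(z^{-2}),\tag{A1}
$$

and unitarity gives $|r|^2=1-a$ at real frequencies.

Because $|r|\le1$ in the right half plane, $r$ is the product of

$$
r_o(z)=\exp\Big[-\int\frac{c(a)}{z+i\omega}\frac{d\omega}{2\pi}\Big]\tag{A2}
$$

and all-pass factors $(z-z_j)/(z+z_j^*)$ with $\mathrm{Re}\,z_j>0$. Comparing the $1/z$ terms gives $\int c\,df+2\sum_j\mathrm{Re}\,z_j=\kappa_l$, which implies Eq. (1).

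Conversely, let $0\le a<1$ be rational and satisfy Eq. (1). Then $r_o$ is rational, and at most one all-pass factor is needed to give $r$ the expansion in Eq. (A1). The function $Y=(\kappa_l/2)(1+r)/(1-r)-z$ is a positive-real function with its pole at infinity removed, so it is again positive-real. By Darlington's theorem [19], it is the admittance of a finite lossless network terminated by the line. If $a$ is even in $\omega$, all coefficients can be chosen real, and the network does not mix quadratures.

With $\ell$ resonators, $r$ has degree at most $\ell$, so $a$ is rational of degree at most $2\ell$.

### 2. Statistics of the readouts

We cascade the input line, the cavity, and the output line. Up to a known phase, each returned mode is

$$
\hat b_{\rm out}=\sqrt t\,\hat b_{\rm in}+\sqrt{1-t}\,\hat e,\qquad t=\eta(1-a).\tag{A3}
$$

The mode $\hat e$ combines the three independent loss modes, and the cavity's loss port has power weight $\lambda a/(1-t)$ in it. Hence $\hat e$ is thermal. Its occupancy is $n_T$ outside the signal line and $n_T+x(a)$ inside, with $S=1-\eta$ in Eq. (2).

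For counting, prepare $\hat b_{\rm in}$ and a retained idler $\hat d$ in two-mode squeezed vacuum of gain $G_s$. A second two-mode squeezer forms the canonical mode

$$
\hat g=\frac{\hat b_{\rm out}-\sqrt t\,\hat d^\dagger}{\sqrt{1-t}}=\hat e+\sqrt{\frac t{1-t}}\,\big(\hat b_{\rm in}-\hat d^\dagger\big).\tag{A4}
$$

The last term is independent Gaussian noise that adds $t/[(1-t)G_s]$ photons. We add further noise if necessary, so that every mode has the same background $n_T+\eta/[(1-\eta)G_s]$. The counts in $\hat g$ are geometric. Since $D_C$ is continuous in the background, Eq. (3) is approached as $G_s\to\infty$.

For homodyne readout we take $a$ even about the local oscillator, with a network that does not mix quadratures. The measured quadrature has noise density

$$
(n_T+\tfrac12)(1-t+t/G_s)=(n_T+\tfrac12)[S+(1-S)a].\tag{A5}
$$

A signal in one sideband adds $\lambda a\delta/2$, a relative excess of $x/(2n_T+1)$. Each Fourier amplitude is circular Gaussian, so its power is exponential. One outcome is shared by the two frequencies $\pm\omega$.

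## Appendix B: Upper bound on the scan rate

Here we prove the upper bound in Eq. (6). It is enough to consider flat signals of height $\delta$ on intervals $[\nu,\nu+\Delta_a]$.

Under every hypothesis, the modes $\hat e_j$ of a step are independent and diagonal in photon number. The statistics of any experiment are therefore unchanged if a geometric variable $k_j$ is drawn for each mode and $\hat e_j$ is prepared in $|k_j\rangle$. Given these numbers, nothing else in the experiment depends on the hypothesis [16].

Append the $k_j$ to the experimental record. The likelihood ratio of the enlarged record is the product of the geometric likelihood ratios. Each setting $a_j$ is chosen before $k_j$ is drawn, so for $\bar T<\infty$ the chain rule gives the relative entropy of the stopped record:

$$
\mathcal D_\nu=\mathbb E_0\sum_{j:\,f_j\in[\nu,\nu+\Delta_a]}D_C(x(a_j)).\tag{B1}
$$

Here $\mathbb E_0$ is the expectation without a signal.

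The search ends without an alarm with probability at least $1-p$ when there is no signal, and at most $\beta$ when there is one. Reducing the record to this binary event cannot increase the relative entropy. For $p\le1/2$,

$$
\mathcal D_\nu\ge(1-p)\ln(1/\beta)-h(p),\tag{B2}
$$

where $h$ is the binary entropy in nats.

Now integrate over $0\le\nu\le B-\Delta_a$. Each mode contributes for a range of $\nu$ no longer than $\Delta_a$. Using $D_C\le\Gamma_Cc$ and then Eq. (1),

$$
(B-\Delta_a)\big[(1-p)\ln(1/\beta)-h(p)\big]\le\Delta_a\Gamma_C\,\mathbb E_0\sum_jc(a_j)\le\kappa_l\Delta_a\Gamma_C\,\bar T.\tag{B3}
$$

Letting $B\to\infty$ and $p\to0$ gives the bound.

## Appendix C: Operation of the comb

In this appendix we construct the network, verify the error probabilities, and bound the mean duration. Fix $0<a_*<1$, $\epsilon>0$, and a tooth width $w<\Delta_a/2$. Write $x_*=x(a_*)$.

### 1. Network

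Place teeth with period $\Delta_a-w$. Their number is $K=B/(\Delta_a-w)+O(1)$, and every interval of width $\Delta_a$ contains a whole tooth. To open teeth centered at $f_1,\dots,f_J$, choose

$$
\frac{a}{1-a}=\frac{a_*}{1-a_*}\sum_{j=1}^J\frac{1+\epsilon}{1+\epsilon\,[2(f-f_j)/w]^{2q}}.\tag{C1}
$$

This profile is rational and has $a\ge a_*$ on every open tooth.

Since $c(a)=\ln[1+a/(1-a)]$ and $\ln(1+u)$ is subadditive, $\int c\,df$ is at most the sum of the costs of isolated teeth. As $q\to\infty$, the cost of one tooth tends to

$$
w\ln\Big[1+\frac{(1+\epsilon)a_*}{1-a_*}\Big]\le(1+\epsilon)\,w\,c(a_*).
$$

For a large enough $q$, Appendix A therefore lets us open any

$$
J=\Big\lfloor\frac{\kappa_l}{(1+2\epsilon)\,w\,c(a_*)}\Big\rfloor\tag{C2}
$$

teeth at once, wherever they lie.

### 2. Error probabilities

Each step lasts $m/w$ and yields $m$ outcomes per open tooth. Let $P_x$ be the outcome distribution at excess $x$. For tooth $k$, let $L_k$ be the product of $P_{x_*}/P_0$ over its outcomes so far. After each step we apply Wald's test [14]: dismiss the tooth if $L_k\le\beta$, and raise an alarm if $L_k\ge K/p$. The next step opens $J$ undismissed teeth, or all of them if fewer remain. The search ends without an alarm when every tooth has been dismissed.

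Without a signal, each $L_k$ is a nonnegative supermartingale starting at 1. By the maximal inequality, it reaches $K/p$ with probability at most $p/K$. The total false alarm probability is thus at most $p$.

With a signal, some tooth has excess $x\ge x_*$ in every outcome. The ratio $P_0/P_{x_*}$ is nonincreasing in the outcome, and the outcome is stochastically increasing in $x$. Hence

$$
\mathbb E_x[P_0/P_{x_*}]\le\mathbb E_{x_*}[P_0/P_{x_*}]=1.
$$

For this tooth, $1/L_k$ is a nonnegative supermartingale, so the tooth is dismissed with probability at most $\beta$.

### 3. Duration

Let $N_k$ be the number of steps needed to dismiss tooth $k$ without a signal. We ignore alarms, which can only shorten the search. One outcome lowers $\ln L_k$ by at most $x_*\le\delta$, so $\ln L_k$ never falls below $\ln\beta-m\delta$. Wald's identity, applied to truncations of $N_k$, gives

$$
m\,D(x_*)\,\mathbb E_0N_k\le\ln(1/\beta)+m\delta.\tag{C3}
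$$

At most $\sum_kN_k/J$ steps have $J$ teeth open, and at most $\max_kN_k$ have fewer. The $N_k$ share an integrable distribution that does not depend on $K$, so $\mathbb E_0\max_kN_k=o(K)$. Therefore

$$
\bar T\le\frac{K}{wJ}\,\frac{\ln(1/\beta)+m\delta}{D(x_*)}+o(B).\tag{C4}
$$

Take $B\to\infty$, then $w\to0$ and $\epsilon\to0$. In this limit $K/B\to1/\Delta_a$ and $wJ\to\kappa_l/c(a_*)$. Optimizing over $a_*$ gives the lower bound in Eq. (6).

For homodyne readout, center the local oscillator in the band, midway between two teeth. Open the teeth in mirror pairs and run one test per pair. This halves both $K$ and $J$, up to rounding, and leaves the limit of Eq. (C4) unchanged.

## Appendix D: Searches with few resonators

In this appendix we prove Eq. (9). For an arbitrary receiver, the outcomes are the numbers $k_j$ of Appendix B. For the SSR, they are the spectral powers.

### 1. Available exposure

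Divide the band into bins of width $\Delta_a$, and group them into clusters of $M$ adjacent bins. We consider only signals that fill one bin at height $\delta$. In a step of duration $\tau$, let the exposure $\Lambda_C$ of cluster $C$ increase by $\tau\Delta_a$ times the largest $\tilde D$ that a signal in $C$ can produce in one outcome.

Within a cluster, the largest value of $\tilde D(x(a(f)))$ is at most its mean plus its variation there. The profile $a$ takes each value at most $2\ell$ times, and $\tilde D$ increases with $a$. The total variation over the band is therefore at most $2\ell\tilde D(\delta)$.

With homodyne readout, a signal containing the local oscillator frequency can occupy both sidebands and double $x$. This affects one cluster per step and adds at most $\tilde D(2\delta)$. For a search of duration $T$, we obtain

$$
\sum_C\Lambda_C\le T\Big[\frac{I_\ell}{M}+3\ell\Delta_a\tilde D(2\delta)\Big]=\frac{TI_\ell}{M}\Big(1+\frac{3M}{W}\Big).\tag{D1}
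$$

### 2. Required exposure

Fix $0<\epsilon<1$, and choose $1<s\le2$ such that

$$
\frac{1}{s-1}\ln\mathbb E_0(P_x/P_0)^s\le(1+\epsilon)\tilde D(x)\qquad(0\le x\le2\delta).\tag{D2}
$$

Such an $s$ exists. For $n_T>0$ the left side is smooth in $(s,x)$ near $s=1$, where it equals $\tilde D(x)$, and it vanishes to second order at $x=0$. Also, $\tilde D(x)/x^2$ is bounded below by a positive constant on this interval. The left side divided by $\tilde D(x)$ therefore tends to 1 uniformly as $s\to1$.

Fix a cluster, and halt the search just before any step that would take its exposure above $\Lambda=(1-\epsilon)\ln M$. Let $L_k$ now be the likelihood ratio for a signal in bin $k$ of this cluster. Dividing $L_k^s$ by the product of its one-outcome $s$th moments gives a martingale of mean 1. Equation (D2) then implies

$$
\mathbb E_0L_k^s\le e^{(s-1)(1+\epsilon)\Lambda}=M^{(s-1)(1-\epsilon^2)}.\tag{D3}
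$$

For independent $L_k$, a standard moment estimate [20] would now control their mean. Adaptivity correlates them, so we use instead the function

$$
\Phi=\Big(\sum_kL_k\Big)^s-2\sum_kL_k^s.\tag{D4}
$$

Reveal the outcomes one at a time. Each multiplies at most two of the $L_k$ (two only for mirror bins) by a common factor $\xi$ of conditional mean 1. Let $u$ be the sum of the affected $L_k$, $U$ the sum of their $s$th powers, and $A$ the sum of the other $L_k$. Then

$$
\frac{\partial_\xi^2\Phi}{s(s-1)}=u^2(A+\xi u)^{s-2}-2\xi^{s-2}U\le\xi^{s-2}(u^s-2U)\le0,\tag{D5}
$$

where we used $s\le2$ and $u^s\le2^{s-1}U$. By Jensen's inequality, $\Phi$ is a supermartingale, so $\mathbb E_0\Phi\le M^s$. Together with Eq. (D3), this shows that $\bar L=\sum_kL_k/M$ obeys

$$
\mathbb E_0\bar L^s\le1+2M^{-(s-1)\epsilon^2}.\tag{D6}
$$

The quantity $\bar L$ is the likelihood ratio for a signal in a uniformly random bin of the cluster. Relative entropy is at most the Rényi divergence of order $s$. Pinsker's inequality therefore bounds the total variation distance between the halted records, with and without this signal, by

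$$
\zeta=\frac{M^{-(s-1)\epsilon^2/2}}{\sqrt{s-1}}.
$$

This bound is uniform in the number of outcomes revealed, so it holds for the complete halted record.

Consider the event that the search ends without an alarm and with $\Lambda_C\le\Lambda$. It is determined by the halted record, and it has probability at most $\beta$ with the random signal. Without a signal its probability is thus at most $\beta+\zeta$, while an alarm has probability at most $p$. It follows that

$$
\mathbb E_0\Lambda_C\ge(1-\beta-p-\zeta)(1-\epsilon)\ln M.\tag{D7}
$$

Sum over the $\lfloor B/(M\Delta_a)\rfloor$ clusters and apply Eq. (D1) with $M=\lfloor W/\ln W\rfloor$. As $W\to\infty$, both $\zeta$ and $M/W$ vanish and $\ln M/\ln W\to1$. Since $\epsilon$ was arbitrary, Eq. (9) follows.

### 3. Attainability with single-pole coupling

Take $\ell=1$, the counting readout, and $\kappa_l\gg\Delta_a$. Choose $\kappa_m$ so that the integral in Eq. (8) is at least $(1-\epsilon)I_1$. Use frequency templates of width $(1-\epsilon)\Delta_a$ spaced by $\epsilon\Delta_a$, so that every signal covers one.

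Sweep the cavity uniformly, in steps of $\epsilon$ times the width of its window, until the sum of $\tilde D$ over each template is at least $(1+\epsilon)\ln W$. This takes a time $[1+O(\epsilon)]B\ln W/(\Delta_aI_1)$. Retain the templates whose likelihood ratio exceeds $W$.

With a flat signal of height $\delta$ on a template, its log-likelihood ratio has mean at least $(1+\epsilon)\ln W$ and variance $O(\ln W)$. By Chebyshev's inequality, the template is retained with probability tending to 1. A stronger signal only raises this probability. Without a signal, Markov's inequality bounds the retention probability by $1/W$.

Examine each retained template at critical coupling with the test of Appendix C, using miss probability $\epsilon$. Without a signal, each test takes a mean time $O(1/\Delta_a)$. The total is $O(B/(\Delta_a^2W))$, which is smaller than the sweep time by a factor of order $\ln W$.

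For large $W$ the overall miss probability is at most $2\epsilon$. We may therefore omit the whole procedure with probability $\beta-2\epsilon$, which reduces $\bar T$ by the factor $1-\beta+2\epsilon$. Letting $\epsilon\to0$ attains Eq. (9).

## References

[1] P. Sikivie, Phys. Rev. Lett. **51**, 1415 (1983).

[2] M. Malnou, D. A. Palken, B. M. Brubaker, L. R. Vale, G. C. Hilton, and K. W. Lehnert, Phys. Rev. X **9**, 021023 (2019), arXiv:1809.06470.

[3] K. M. Backes *et al.*, Nature **590**, 238 (2021).

[4] S. K. Lamoreaux, K. A. van Bibber, K. W. Lehnert, and G. Carosi, Phys. Rev. D **88**, 035020 (2013).

[5] A. V. Dixit *et al.*, Phys. Rev. Lett. **126**, 141302 (2021); C. Braggio *et al.*, Phys. Rev. X **15**, 021031 (2025).

[6] H. Shi and Q. Zhuang, npj Quantum Inf. **9**, 27 (2023), arXiv:2208.13712.

[7] J. W. Gardner, T. Gefen, and M. Fadel, arXiv:2606.18133.

[8] S. Chaudhuri, K. D. Irwin, P. W. Graham, and J. Mardon, arXiv:1803.01627 and arXiv:1904.05806.

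[9] K. Wurtz *et al.*, PRX Quantum **2**, 040350 (2021); Y. Jiang *et al.*, PRX Quantum **4**, 020302 (2023).

[10] A. Agrawal *et al.*, Phys. Rev. Lett. **132**, 140801 (2024); H. Shi *et al.*, arXiv:2409.04656.

[11] Z. Bogorad and R. Harnik, arXiv:2611.14641.

[12] B. M. Brubaker *et al.*, Phys. Rev. Lett. **118**, 061302 (2017).

[13] D. A. Palken *et al.*, arXiv:2003.08510; A. Gallo Rosso, S. Algeri, and J. Conrad, arXiv:2210.16095; A. Gallo Rosso and J. Conrad, arXiv:2610.34325.

[14] A. Wald, Ann. Math. Stat. **16**, 117 (1945); H. Chernoff, Ann. Math. Stat. **30**, 755 (1959).

[15] J. Haupt, R. M. Castro, and R. Nowak, IEEE Trans. Inf. Theory **57**, 6222 (2011); R. M. Castro, arXiv:1206.0648; M. L. Malloy and R. Nowak, arXiv:1212.1801.

[16] S. Pirandola and C. Lupo, Phys. Rev. Lett. **118**, 100502 (2017); M. M. Wilde, M. Berta, C. Hirche, and E. Kaur, Lett. Math. Phys. **110**, 2277 (2020).

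[17] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[18] E. J. Daw, arXiv:1805.11523.

[19] S. Darlington, J. Math. and Phys. **18**, 257 (1939).

[20] M. Hayashi, IEEE Trans. Inf. Theory **52**, 1562 (2006).
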